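\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Root optimization under several affine constraints and the complexity of stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The root radius and the root abscissa of a polynomial are the largest modulus and the largest real part of its roots. We minimize these functions over monic polynomials of degree $n$ whose coefficients satisfy $k$ affine constraints. Blondel, G\"urb\"uzbalaban, Megretski and Overton solved this problem for $k=1$ and left the case of several constraints open. We show that the root radius always has a minimizer with at most $3k-1$ distinct roots in the real case and at most $3k-2$ in the complex case, and that both numbers are best possible for every $k$. The optimal radius and the optimal abscissa can be computed exactly in time $n^{O(k)}$ times a polynomial in the input length. We also prove a matching lower bound. Deciding whether the family contains a stable polynomial is $\mathrm{W}[1]$-hard in $k$, and under the Exponential Time Hypothesis the exponent has to grow linearly in $k$. This holds over both fields and for both notions of stability. As a consequence, we determine the complexity of static output feedback stabilization for systems with one input, $n$ states and $n-k$ outputs.
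\end{abstract}
\maketitle

\section{Introduction}
A monic polynomial $p$ is called Schur stable if its root radius $\rho(p)$ is smaller than $1$, and Hurwitz stable if its root abscissa $\alpha(p)$ is negative. For the characteristic polynomial of a linear system, these two numbers give the asymptotic decay rate in discrete and in continuous time. If the system has a single input, the closed-loop polynomials obtainable from controllers of a given order form an affine space. One is thus led to minimize $\rho$ or $\alpha$ over the monic polynomials of degree $n$ that satisfy $k$ affine constraints. Neither function is convex or locally Lipschitz. Nevertheless, Blondel, G\"urb\"uzbalaban, Megretski and Overton \cite{BGMO}, extending work of Chen \cite{Chen}, solved the case $k=1$. They showed that two distinct roots suffice over $\R$ and one over $\C$, and obtained efficient methods for the global optimum. For $k>1$ they suggested that all but $k-1$ roots of some minimizer attain the optimal value. However, they saw no useful bound on the number of distinct roots, and so no way to compute global minimizers efficiently. The suggested property was proved for the root radius by Eaton, Grundel, G\"urb\"uzbalaban and Overton \cite{EGGO}. In this article we settle both remaining questions, on the number of distinct roots and on the cost of computing the optimum.

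\noindent We show in Theorem \ref{thm:radius} that the root radius has a minimizer with at most $3k-1$ distinct roots over $\R$ and at most $3k-2$ over $\C$. Neither number can be lowered for any $k$ (Theorem \ref{thm:sharp}). The statement contains the result of \cite{EGGO}, and for $k=1$ it gives the root counts of \cite{BGMO}. Theorem \ref{thm:abscissa} is the counterpart for the abscissa. Our proof perturbs a square-free factor linearly in the kernel of the constraints. This device was used for real-rooted polynomials by Riener \cite{Riener} and by Riener and Schabert \cite[Theorem 2.8]{RS}. The closest earlier result is due to Debus, Riener and Schabert \cite{DRS}, who carried it over to closed half-planes. They showed that a local extreme point of a slice of stable polynomials has at most $k$ interior roots and at most $2k$ distinct boundary roots, and that a non-empty complex slice has a member satisfying these bounds with $k+2$ in place of $k$. A bound that is linear in $k$ can already be derived from their work. To reach the exact bound we combine the perturbation with optimality and with a genericity argument.

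\noindent Having few distinct roots leads to an exact algorithm with running time $n^{O(k)}\tau^{O(1)}$, where $\tau$ is the input length (Theorem \ref{thm:algo}). Our main complexity result, Theorem \ref{thm:hard}, shows that this is optimal up to the constant in the exponent, assuming the Exponential Time Hypothesis (ETH). Static output feedback stabilization was recently shown to be NP-hard \cite{Lofberg,ACNT,BS}, already for a single input \cite{Lofberg}. Liu \cite{Liu} proved that it is complete for the existential theory of the reals, and that it is solvable in polynomial time when the number of effective gain parameters is fixed. These results do not address a fixed number of \emph{constraints}, where the number of parameters is almost $n$. Like the reduction of L\"ofberg \cite{Lofberg}, ours uses widely separated frequencies. The new ingredient is that three linear equations force a Hurwitz stable polynomial to be close to a monomial at a given frequency scale, while the exponent of this monomial remains free. A bounded number of equations can therefore select one entry from a table of arbitrary length.

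\smallskip
\paragraph{\bf Outline:} Section \ref{sec:roots} contains the bounds on the number of distinct roots and the examples showing that they are sharp. In Section \ref{sec:complexity} we give the algorithm and prove the lower bound. Section \ref{sec:appl} applies the results to feedback stabilization, and Section \ref{sec:concl} lists some open questions.

\smallskip
\paragraph{\bf Notation:} The field $\F$ is $\R$ or $\C$, and $\F[z]_n$ is the space of polynomials of degree at most $n$. The imaginary unit is $\ii$. The norm $\|\cdot\|$ of a vector or a polynomial is the sum of the moduli of its entries or coefficients. If $q$ is regarded as an element of $\C[z]_\ell$, we put $q^*(z):=z^\ell\,\overline{q(1/\bar z)}$.

\section{Optimal polynomials with few distinct roots}\label{sec:roots}
We identify the monic polynomial $z^n+a_1z^{n-1}+\dots+a_n$ with $a=(a_1,\dots,a_n)\in\F^n$. Throughout this section $1\le k\le n$, and $\kappa:=\dim_\R\F^k$.

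\begin{definition}
Let $L\in\F^{k\times n}$ have rank $k$ and let $b\in\F^k$. We call
\[\cP=\cP(L,b):=\{z^n+a_1z^{n-1}+\dots+a_n \mid a\in\F^n,\ La=b\}\]
an \emph{affine family with $k$ constraints}. We write $\rho^*$ and $\alpha^*$ for the infima over $\cP$ of
\[\rho(p):=\max\{|r| : p(r)=0\}\qquad\text{and}\qquad\alpha(p):=\max\{\Re r: p(r)=0\}.\]
A root $r$ of $p$ is \emph{active} if $|r|=\rho(p)$, and \emph{inactive} otherwise.
\end{definition}

The family consists of the monic polynomials of degree $n$ in the kernel of the linear map
\[\Lambda:\F[z]_n\to\F^k,\qquad \Lambda(a_0z^n+\dots+a_n):=La-a_0b.\]
Conversely, if a subspace of $\F[z]_n$ of codimension $k$ contains polynomials of degree $n$, then the monic ones form an affine family with $k$ constraints.

The function $\rho$ is continuous and has compact sublevel sets, so $\rho^*$ is attained. Until we turn to the abscissa, a \emph{minimizer} is a minimizer of $\rho$ on $\cP$. For $s>0$ and $q\in\F[z]_n$ we write $q_s(z):=s^nq(z/s)$. This operation is linear in $q$ and multiplies all roots by $s$.

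\begin{example}
Under the single constraint $a_n=1$ we have $\rho^*=1$, and every member whose roots lie on the unit circle is a minimizer. So some minimizers may have $n$ distinct roots. The real family $z^2+a_1z-1$ has $\alpha^*=0$, and this value is not attained.
\end{example}

\begin{definition}
Put $d_k:=2k$ if $\F=\R$ and $d_k:=2k-1$ if $\F=\C$. A monic polynomial $p$ is \emph{$k$-reduced} if $p=fe$, where $\deg f\le k-1$, all roots of $e$ are active roots of $p$, and $e$ has at most $d_k$ distinct roots.
\end{definition}

\begin{theorem}\label{thm:radius}
Every affine family with $k$ constraints has a $k$-reduced minimizer. In particular, it has a minimizer with at most $3k-1$ distinct roots if $\F=\R$, and with at most $3k-2$ distinct roots if $\F=\C$. For generic $(L,b)$ there are only finitely many minimizers, and all of them are $k$-reduced.
\end{theorem}

We first treat minimizers that are isolated in the set of all minimizers.

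\begin{lemma}\label{lem:directions}
Let $p=ge$ be an isolated minimizer with $\rho(p)>0$, where $g,e\in\F[z]$ are monic and $\deg g=\ell$. Let $H\subseteq\F[z]_\ell$ be a real vector space with $H\cap\F g=\{0\}$. Suppose that $\rho((g+h)e)\le\rho(p)$ for all $h\in H$ near $0$. Then $\dim_\R H\le\kappa-1$.
\end{lemma}
\begin{proof}
Consider the real linear maps $\Phi_s:H\to\F^k$, $h\mapsto\Lambda((he)_s)$, which depend continuously on $s$. Suppose that $\Phi_1$ is surjective. Since $\Lambda(p_s)\to0$ as $s\to1$, we can solve $\Phi_s(h)=-\Lambda(p_s)$ with $h$ arbitrarily small, provided that $s<1$ is close to $1$. The polynomial $((g+h)e)_s$ then lies in $\ker\Lambda$, has degree $n$, and has root radius at most $s\rho(p)$. Dividing it by its leading coefficient contradicts the optimality of $p$.

So $\Phi_1$ has rank at most $\kappa-1$. If $\dim_\R H\ge\kappa$, there is a non-zero $h\in H$ with $\Lambda(he)=0$. For small real $t\neq0$, the monic multiple of $(g+th)e$ is a minimizer. It differs from $p$ because $h\notin\F g$, and it tends to $p$ as $t\to0$. This is impossible since $p$ is isolated.
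\end{proof}

\begin{lemma}\label{lem:isolated}
An isolated minimizer has at most $k-1$ inactive roots, counted with multiplicity, and at most $d_k$ distinct active roots. In particular, it is $k$-reduced.
\end{lemma}
\begin{proof}
Let $p$ be an isolated minimizer. The claim is clear for $p=z^n$. Otherwise we rescale the variable, and the family with it, so that $\rho(p)=1$.

Let $g$ be the monic factor of $p$ formed by the inactive roots, and let $\ell$ be its degree. If $\ell\ge1$, then Lemma \ref{lem:directions} applies to $H=\F[z]_{\ell-1}$ by continuity of the roots. It gives $\ell\dim_\R\F\le\kappa-1$, that is, $\ell\le k-1$.

We now count the active roots. If $\F=\C$, let $z_1,\dots,z_c$ be the distinct active roots and put $g:=\prod_j(z-z_j)$. If $\F=\R$, let $z_1,\dots,z_c$ be the distinct active roots with positive imaginary part and put $g:=\prod_j(z-z_j)(z-\bar z_j)$. In both cases $g$ divides $p$ and has simple roots on the unit circle. With $\ell:=\deg g$ we have $g^*=\omega g$, where $|\omega|=1$, and $\omega=1$ in the real case. The real vector space
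\[V:=\{h\in\F[z]_\ell\mid h^*=\omega h\}\]
has dimension $c+1$. Indeed, for $\F=\C$ it is the fixed space of an antilinear involution of $\C[z]_c$, and for $\F=\R$ it consists of the palindromic elements of $\R[z]_{2c}$. Moreover, $V\cap\F g=\R g$. Let $H$ be a complement of $\R g$ in $V$.

Choose disjoint neighborhoods of the roots of $g$, each invariant under $z\mapsto1/\bar z$. For small $h\in H$, the polynomial $g+h$ has exactly one root in each of them and no other roots. Since $g+h\in V$, its set of roots is invariant under $z\mapsto1/\bar z$. Hence each root is fixed by this map and lies on the unit circle. Lemma \ref{lem:directions} now gives $c\le\kappa-1$. For $\F=\C$ this is the claim. For $\F=\R$ the only further active roots can be $\pm1$, so there are at most $2(k-1)+2$ in total.
\end{proof}

For the facts on semi-algebraic sets used in the next proof, see \cite[Sections 2.8, 2.9 and 9.3]{BCR}.

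\begin{lemma}\label{lem:generic}
The pairs $(L,b)$ for which $\cP(L,b)$ has infinitely many minimizers lie in a semi-algebraic subset of $\F^{k\times n}\times\F^k$ of positive codimension.
\end{lemma}
\begin{proof}
If $z^n\in\cP$, it is the only minimizer. Every other monic polynomial equals $u_s$ for a unique $s>0$ and a unique monic $u$ with $\rho(u)=1$. The semi-algebraic set of all such $u$ is a finite union of Nash submanifolds of $\F^n$. Fix one of them, say $M$, and let $d$ be its real dimension. For $u\in M$, let $T(s,u)\subseteq\F^n$ be the tangent space of $\{v_s\mid v\in M\}$ at $u_s$.

Suppose that $u_s$ is a minimizer for $(L,b)$. Then $L$ does not map $T(s,u)$ onto $\F^k$. Otherwise the implicit function theorem would give $s'<s$ and $v\in M$ with $v_{s'}\in\cP$. So there is a $\lambda$ in the Euclidean unit sphere of $\F^k$ with
\begin{equation}\label{eq:crit}
\Re(\lambda^{\mathsf T}Lv)=0\qquad\text{for all }v\in T(s,u).
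\end{equation}
Let $I$ be the semi-algebraic set of all $(s,u,\lambda,L,b)$ that satisfy \eqref{eq:crit} and $Lu_s=b$. Fix $(s,u,\lambda)$. As $L$ ranges over $\F^{k\times n}$, the map $v\mapsto\Re(\lambda^{\mathsf T}Lv)$ ranges over all real linear forms on $\F^n$. Thus \eqref{eq:crit} imposes $d$ independent real linear conditions on $L$, and $b$ is determined by the other data. It follows that
\[\dim I\le1+d+(\kappa-1)+(\kappa n-d)=\kappa(n+1),\]
which is the dimension of the space of pairs $(L,b)$. The projection of $I$ to this space therefore has finite fibers outside a semi-algebraic set of positive codimension. There are only finitely many $M$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
The generic statement follows from Lemmas \ref{lem:isolated} and \ref{lem:generic}. For arbitrary $(L,b)$, choose generic pairs $(L^{(\nu)},b^{(\nu)})\to(L,b)$ and $k$-reduced minimizers $p^{(\nu)}$ of the corresponding families. Let $a$ be a minimizer for $(L,b)$, and let $R$ be a right inverse of $L$. For large $\nu$ the vector
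\[a+R\,(L^{(\nu)}R)^{-1}\bigl(b^{(\nu)}-L^{(\nu)}a\bigr)\]
belongs to the $\nu$-th family, and it tends to $a$. Hence $\limsup_\nu\rho(p^{(\nu)})\le\rho^*$.

Write $p^{(\nu)}=f^{(\nu)}e^{(\nu)}$ as in the definition of $k$-reduced. After passing to a subsequence, the degree of $f^{(\nu)}$ and the root multiplicities of $e^{(\nu)}$ are constant, and all roots converge. The limit polynomial is $k$-reduced, belongs to $\cP(L,b)$, and has root radius at most $\rho^*$.
\end{proof}

The next result shows that the bounds for the active and the inactive roots are attained simultaneously.

\begin{theorem}\label{thm:sharp}
For every $k\ge1$ and for both fields, there is an affine family with $k$ constraints whose only minimizer has $d_k+k-1$ distinct roots.
\end{theorem}
\begin{proof}
Let $\zeta_1,\dots,\zeta_{k-1}\in(0,1)$ be distinct and let $\zeta_0:=0$. Put $d:=d_k$, $n:=d+k-1$, and
\[f:=\prod_{j=1}^{k-1}(z-\zeta_j),\qquad p_0:=f\cdot(z^d-1),\qquad w_j:=\operatorname*{Res}_{z=\zeta_j}\frac{f^*(z)}{zf(z)}.\]
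Consider the constraints
\begin{equation}\label{eq:sharp}
p(1/\zeta_j)=p_0(1/\zeta_j)\quad(1\le j\le k-1),\qquad\sum_{j=0}^{k-1}w_j\,\frac{p(\zeta_j)}{p_0^*(\zeta_j)}=-1.
\end{equation}
They have real coefficients. They are independent because $n\ge2k-1$ and $w_0\ne0$. They hold for $p_0$, since $p_0/p_0^*=-f/f^*$. We show that $p_0$ is the only solution with $\rho(p)\le1$.

Let $p$ be such a solution. The first constraints and monicity give $p^*(\zeta_j)=p_0^*(\zeta_j)$ for $0\le j\le k-1$. After cancelling the roots on the unit circle, $B:=p/p^*$ is holomorphic on the closed unit disc and has modulus $1$ on the circle. By the residue theorem and the last constraint,
\[\frac1{2\pi\ii}\int_{|z|=1}B(z)\,\frac{f^*(z)}{f(z)}\,\frac{dz}{z}=\sum_{j=0}^{k-1}w_jB(\zeta_j)=-1.\]
The function $Bf^*/f$ has modulus $1$ on the circle and mean value $-1$, so it is identically $-1$. Thus $pf^*=-fp^*$. As $f$ and $f^*$ are coprime, we get $p=fg$ with $g$ monic of degree $d$ and $g^*=-g$.

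The polynomial $h:=g-(z^d-1)\in\F[z]_d$ has degree less than $d$ and satisfies $h^*=-h$. Hence $h(0)=0$. By \eqref{eq:sharp} it vanishes at $1/\zeta_j$ for $1\le j\le k-1$, and so also at $\zeta_j$. These are $2k-1$ roots. If $\F=\R$, then $h^*=-h$ also gives $h(1)=0$. In both cases $h$ has at least $d$ roots, so $h=0$ and $p=p_0$.
\end{proof}

\begin{example}
Take $k=2$ and $\zeta_1=1/2$. Among the real monic quintics with $p(2)=45/2$ and $30p(0)-32p(1/2)=15$, the only minimizer is $(z-\frac12)(z^4-1)$.
\end{example}

We pass to the abscissa by a Cayley transform.

\begin{remark}\label{rem:cayley}
For $\gamma\in\R$, the map
\[(T_\gamma p)(z):=(z-1)^n\,p\Bigl(\gamma+\frac{z+1}{z-1}\Bigr)\]
is a linear automorphism of $\F[z]_n$. It turns a linear factor $z-r$ into $(\gamma-r+1)z-(\gamma-r-1)$. Hence it maps the polynomials of degree $n$ with $\alpha<\gamma$ bijectively onto those of degree $n$ with $\rho<1$, and on these sets it preserves the number of distinct roots.
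\end{remark}

\begin{theorem}\label{thm:abscissa}
Let $\cP$ be an affine family with $k$ constraints.
\begin{enumerate}
\item For every $\gamma>\alpha^*$ there is a $p\in\cP$ with $\alpha(p)<\gamma$ and at most $d_k+k-1$ distinct roots.
\item If $\alpha^*$ is attained, then it is attained by a polynomial with at most $3k+5$ distinct roots.
\item If $\alpha^*$ is attained, then it is attained by a polynomial with at most $k-1$ roots of real part less than $\alpha^*$, counted with multiplicity.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)$: By Remark \ref{rem:cayley}, the monic polynomials of degree $n$ in $T_\gamma(\ker\Lambda)$ form an affine family with $k$ constraints whose optimal radius is less than $1$. Take a $k$-reduced minimizer of this family, apply $T_\gamma^{-1}$, and divide by the leading coefficient.

$(2)$: We may assume $n\ge2$. As in \cite{RS,DRS}, we gain compactness by fixing two more coefficients. Let $p$ attain $\alpha^*$, and add the constraints that $a_1$ and $a_2$ are those of $p$. By $(1)$, for each $\varepsilon\in(0,1)$ the new family has a member with $\alpha<\alpha^*+\varepsilon$ and at most $3(k+2)-1$ distinct roots. For the roots $r_1,\dots,r_n$ of these members, the sums $\sum r_j$ and $\sum r_j^2$ do not depend on $\varepsilon$. The real parts are bounded above and have a fixed sum, so they are bounded. Then $\sum(\Im r_j)^2=\sum(\Re r_j)^2-\Re\sum r_j^2$ is bounded as well. A limit point as $\varepsilon\to0$ has the required properties.

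$(3)$: We follow the idea used for the radius in \cite{EGGO}. Let $p=fe$ attain $\alpha^*$, where $f$ is the monic factor formed by the roots of real part less than $\alpha^*$. Choose $p$ so that $\ell:=\deg f$ is minimal, and suppose that $\ell\ge k$. The $\F$-linear map $h\mapsto\Lambda(he)$ on $\F[z]_{\ell-1}$ is not surjective. Otherwise, for small $\varepsilon>0$ there would be a small $h$ with $(f+h)\,e(z+\varepsilon)\in\cP$, and this polynomial has a smaller abscissa. So there is an $h\neq0$ with $(f+th)e\in\cP$ for all $t\in\F$. Choose a real $x>\alpha^*$ with $h(x)\neq0$, and move $t$ along the segment from $0$ to $-f(x)/h(x)$. At the end, $x$ is a root of $f+th$. At the first moment when $\alpha(f+th)=\alpha^*$, we obtain a contradiction to the choice of $\ell$.
\end{proof}

\section{The complexity of root optimization}\label{sec:complexity}
From now on, the entries of $L$ and $b$ have rational real and imaginary parts. We denote by $\tau\ge n$ the total bit length of $(L,b)$.

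\subsection{An exact algorithm}
We use the following standard result.

\begin{proposition}[{\cite[Chapter 13 and Section 14.2]{BPR}}]\label{prop:bpr}
Let $S\subseteq\R^v$ be defined by $s$ polynomial equations and inequalities of degree at most $D\geq 2$, with integer coefficients of bit size at most $\beta$. With $(sD)^{O(v)}\beta^{O(1)}$ bit operations one can decide whether $S$ is empty and, if it is not, compute a point of $S$, the infimum of a given coordinate on $S$, and a point attaining this infimum if there is one. The results are real algebraic numbers whose degrees and bit sizes obey a bound of the same form.
\end{proposition}

\begin{theorem}\label{thm:algo}
Let $\varphi\in\{\rho,\alpha\}$. Given an affine family with $k$ constraints over $\R$ or $\C$, one can compute with $n^{O(k)}\tau^{O(1)}$ bit operations the exact infimum $\varphi^*$, decide whether it is attained, and find a polynomial attaining it if so. Given a rational $\gamma>\varphi^*$, whose length is included in $\tau$, one can find a member with $\varphi<\gamma$ within the same time.
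\end{theorem}
\begin{proof}
Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a partition of $n$ with $\ell\le3k+5$ parts. Let $S_\mu\subseteq\R^{2\ell+1}$ be the set of all $(x,y,t)$ such that
\[\prod_{j=1}^\ell(z-x_j-\ii y_j)^{\mu_j}\in\cP\]
and, for all $j$, either $x_j\le t$ (if $\varphi=\alpha$) or $x_j^2+y_j^2\le t^2$ and $t\ge0$ (if $\varphi=\rho$). For $\F=\R$, membership in $\cP$ includes the $n$ equations stating that the coefficients are real. So $S_\mu$ is given by $O(n)$ polynomials of degree at most $\max(n,2)$ in $O(k)$ variables. After clearing denominators their coefficients have bit size $\tau^{O(1)}$, and they can be written down within the stated time.

By Theorems \ref{thm:radius} and \ref{thm:abscissa}, the number $\varphi^*$ is the infimum of $t$ on the union of the $S_\mu$, and it is attained on $\cP$ if and only if it is attained on some $S_\mu$. There are $n^{O(k)}$ partitions. We apply Proposition \ref{prop:bpr} to each $S_\mu$ and compare the resulting algebraic numbers. For the last claim we apply it to the sets $S_\mu\cap\{t<\gamma\}$.
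\end{proof}

\subsection{Stable polynomials that are close to a monomial}
The lower bound rests on the inequality $|P(\ii)P(-\ii)|\le|P(1)|^2$, which holds for every complex polynomial with all roots in the closed left half-plane. Equality holds only for monomials. We need a quantitative version.

\begin{lemma}\label{lem:monomial}
Let $P\in\C[z]$ have degree $n\geq 1$ and $\alpha(P)\le0$.
\begin{enumerate}
\item We have $\|P\|\le2^{n/2}|P(1)|$.
\item Let $\eta>0$ satisfy $48n\sqrt\eta\le1$. If $|P(z)-1|\le\eta$ for $z\in\{1,\ii,-\ii\}$, then $\|P-z^\nu\|\le60n\sqrt\eta$ for some $\nu\in\{0,\dots,n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$: The norm is submultiplicative, and each root $r$ satisfies $|1-r|^2\ge1+|r|^2\ge\frac12\|z-r\|^2$.

$(2)$: Let $r=-x+\ii y$ be a root, so that $x\ge0$. Then
\[|1-r|^4-|1+r^2|^2=(1+|r|^2+2x)^2-\bigl((1+|r|^2)^2-4y^2\bigr)\ge4|r|^2.\]
Put $\theta_r:=\min(|r|,1/|r|)$, with $\theta_0:=0$. Since $|r|/(1+|r|)^2\ge\theta_r/4$, we get
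\[\frac{|1+r^2|^2}{|1-r|^4}\le1-\frac{4|r|^2}{(1+|r|)^4}\le1-\frac{\theta_r^2}{4}.\]
The product of the left-hand sides over all roots is
\[\frac{|P(\ii)P(-\ii)|^2}{|P(1)|^4}\ge\Bigl(\frac{1-\eta}{1+\eta}\Bigr)^4\ge1-8\eta.\]
All factors are at most $1$, so each is at least $1-8\eta$. Hence $\theta_r\le6\sqrt\eta$ for every root.

Let $\nu$ be the number of roots with $|r|\le1$, and write
\[P=Cz^\nu\prod_{|r|\le1}\Bigl(1-\frac rz\Bigr)\prod_{|r|>1}\Bigl(1-\frac zr\Bigr).\]
With $\xi:=12n\sqrt\eta\le1/4$ we obtain $\|P-Cz^\nu\|\le|C|\bigl((1+6\sqrt\eta)^n-1\bigr)\le\xi|C|$. Evaluating at $1$ gives $|C|\le(1+\eta)/(1-\xi)\le2$, and then $|C-1|\le\eta+2\xi$. Altogether $\|P-z^\nu\|\le4\xi+\eta\le5\xi$.
\end{proof}

\subsection{The lower bound}
ETH asserts that, for some $\varepsilon>0$, 3-SAT in $v$ variables cannot be solved in time $O(2^{\varepsilon v})$. We reduce from the following problem.

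\begin{definition}
An instance of \textsc{Table Sum} consists of $m$ tables $A_0,\dots,A_{m-1}:\{0,\dots,N-1\}\to\mathbb Z$, written in binary. The question is whether $\sum_jA_j(t_j)=0$ for some $t_0,\dots,t_{m-1}$. We denote the input length by $\sigma$.
\end{definition}

The hardness of this form of the $m$-SUM problem is well known \cite{DF,PW}. We recall the arguments for the exact version that we need. Tables of different lengths can be padded by repeating entries.

\begin{lemma}\label{lem:tablesum}
\textsc{Table Sum} is $\mathrm W[1]$-hard with parameter $m$. Under ETH there is a $\delta>0$ such that, for every sufficiently large $m$, the instances with $m$ tables cannot be solved in time $O(\sigma^{\delta m})$.
\end{lemma}
\begin{proof}
To look for a clique of size $h$ in a graph on $\{1,\dots,V\}$, assign distinct powers $B_{ij}$ of $V+1$ to the ordered pairs of distinct $i,j\in\{1,\dots,h\}$. For each $i$ take a table with the entries $v\sum_{j\ne i}B_{ij}$, where $v$ is a vertex. For each $i<j$ take a table with the entries $-uB_{ij}-vB_{ji}$, where $(u,v)$ is an ordered pair of adjacent vertices. A choice of entries has sum zero exactly when the coefficient of every $B_{ij}$ vanishes. This is possible if and only if the clique exists.

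By the sparsification lemma \cite{IPZ} and the usual reduction from 3-SAT, ETH gives an $\varepsilon>0$ such that \textsc{Subset Sum} with $v$ numbers of $O(v)$ bits cannot be solved in time $O(2^{\varepsilon v})$. Split the numbers evenly into $m$ groups, list the subset sums of each group in a table, and subtract the target from the first table. For fixed $m$, both the time needed and $\sigma$ are at most $2^{v/m}v^{O(1)}$. The claim follows with $\delta=\varepsilon/2$ for $m>2/\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:reduction}
From an instance of \textsc{Table Sum} with $m$ tables of length $N$, one can compute in polynomial time $3m$ homogeneous linear equations with rational coefficients for a polynomial of degree at most $n:=4mN-1$, with the following properties.
\begin{enumerate}
\item If the instance has a solution, then the equations are satisfied by a real polynomial of degree $n$ whose roots are all real and negative.
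\item If the equations are satisfied by a complex polynomial $p$ of degree $n$ with $\alpha(p)\le0$, then the instance has a solution.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $A:=\max\{1,\max_{j,t}|A_j(t)|\}$ and put
\[W:=4N,\qquad q:=2^{-n}(300\,mnA)^{-2},\qquad Q:=q^{-2W^2-2}.\]
We split $\{0,\dots,n\}$ into the blocks $I_j:=\{jW,\dots,jW+W-1\}$, where $0\le j<m$. The index $jW+4t\in I_j$ will stand for the entry $A_j(t)$.

\smallskip
\emph{Separating the scales.} Define $\psi:\{0,\dots,n\}\to\mathbb Z$ by $\psi(0):=0$ and
\[\psi(\nu+1)-\psi(\nu):=\begin{cases}2j&\text{if }\nu,\nu+1\in I_j,\\2j+1&\text{if }\nu\in I_j\text{ and }\nu+1\in I_{j+1}.\end{cases}\]
We introduce coordinates $u=(u_0,\dots,u_n)$ by writing
\[p=\sum_{\nu=0}^nc_\nu z^\nu,\qquad c_\nu=Q^{-\psi(\nu)}u_\nu.\]
The function $\nu\mapsto2j\nu-\psi(\nu)$ has a constant value $e_j$ on $I_j$, and it is at most $e_j-1$ elsewhere. Therefore
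\begin{equation}\label{eq:Pj}
P_j(z):=Q^{-e_j}p(Q^{2j}z)=\sum_{\nu\in I_j}u_\nu z^\nu+E_j(z),\qquad\|E_j\|\le\|u\|/Q,
\end{equation}
where $E_j$ has no terms with exponent in $I_j$.

\smallskip
\emph{The equations.} Let $G$ be the matrix indexed by $\{0,\dots,n\}$ with the following columns. If $\nu\in I_j$ is divisible by $4$, column $\nu$ has the entry $q^{(\nu'-\nu)^2}$ in each row $\nu'\in I_j$ and zeros elsewhere. Every other column is that of the identity matrix $I$. The operator norm of $G-I$ with respect to $\|\cdot\|$ is at most $2q/(1-q)\le4q\le1/2$. So $G$ is invertible, and $y:=G^{-1}u$ satisfies $\|y-u\|\le4q\|y\|\le8q\|u\|$. Put $Y_j(z):=\sum_{\nu\in I_j}y_\nu z^\nu$. By \eqref{eq:Pj},
\begin{equation}\label{eq:close}
\|P_j-Y_j\|\le9q\|u\|.
\end{equation}
Our equations are
\begin{align}
&Y_j(1)=Y_j(\ii)=Y_j(-\ii)=Y_0(1)\qquad(0\le j<m),\label{eq:select}\\
&\sum_{j=0}^{m-1}\sum_{t=0}^{N-1}A_j(t)\,y_{jW+4t}=0.\label{eq:sum}
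\end{align}
There are $3m$ of them, since $Y_0(1)=Y_0(1)$ can be dropped, and they are linear in the $c_\nu$. We replace the two equations at $\pm\ii$ by their sum and by their difference divided by $\ii$, which makes all coefficients rational. The numbers $\log Q$ and $\psi(\nu)$ are polynomially bounded in $\sigma$, so the equations can be computed in polynomial time.

\smallskip
\emph{Proof of $(1)$.} Let $t_0,\dots,t_{m-1}$ be a solution and put $\nu_j:=jW+4t_j$. Let $y$ have entries $1$ at the indices $\nu_j$ and $0$ elsewhere. Then \eqref{eq:select} and \eqref{eq:sum} hold. The vector $u=Gy$ has the entries $u_\nu=q^{(\nu-\nu_j)^2}$ for $\nu\in I_j$, so all $c_\nu$ are positive.

Let $0<\nu<n$. If $\nu-1$, $\nu$ and $\nu+1$ lie in one block, then $c_\nu^2/(c_{\nu-1}c_{\nu+1})=q^{-2}$. Otherwise $\psi(\nu+1)-2\psi(\nu)+\psi(\nu-1)=1$. Since all entries of $u$ lie in $[q^{W^2},1]$, the ratio is then at least $Qq^{2W^2}=q^{-2}$. Hence $c_\nu^2>4c_{\nu-1}c_{\nu+1}$ in all cases. By the criterion of Hutchinson and Kurtz \cite{Hutchinson,Kurtz}, a polynomial with positive coefficients satisfying these inequalities has only real roots. They are negative because the coefficients are positive.

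\smallskip
\emph{Proof of $(2)$.} Every $P_j$ has degree $n$ and satisfies $\alpha(P_j)\le0$. Scale $p$ so that $\|u\|=1$, and let $\lambda:=Y_0(1)$. By \eqref{eq:Pj}, some $j$ has $\|P_j\|\ge1/m\ge2^{-n/2}$. For this $j$, Lemma \ref{lem:monomial}\,$(1)$ gives $|P_j(1)|\ge2^{-n}$. By \eqref{eq:close} and \eqref{eq:select} we obtain $|\lambda|\ge2^{-n}-9q\ge2^{-n-1}$.

Now replace $p$ by $p/\lambda$. For every $j$ we then have
\[Y_j(1)=Y_j(\ii)=Y_j(-\ii)=1,\qquad\|P_j-Y_j\|\le\eta:=2^{n+1}\cdot9q=\frac{18}{(300\,mnA)^2}.\]
Since $61\sqrt{18}<300$, we have $61n\sqrt\eta<1/(mA)$. Lemma \ref{lem:monomial}\,$(2)$ therefore applies to $P_j$ and gives an exponent $\nu_j$ with
\begin{equation}\label{eq:vertex}
\|Y_j-z^{\nu_j}\|\le60n\sqrt\eta+\eta<\frac1{mA}\le1.
\end{equation}
All exponents of $Y_j$ lie in $I_j$, so $\nu_j\in I_j$. Evaluating at $\ii$ gives $|1-\ii^{\nu_j}|<1$, so $\nu_j$ is divisible by $4$. Write $\nu_j=jW+4t_j$. By \eqref{eq:sum} and \eqref{eq:vertex},
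\[\Bigl|\sum_jA_j(t_j)\Bigr|\le A\sum_j\|Y_j-z^{\nu_j}\|<1.\]
The sum on the left is an integer, so it is zero.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix $\F\in\{\R,\C\}$. Consider the problem of deciding whether $\alpha^*<0$, or the problem of deciding whether $\rho^*<1$, for affine families over $\F$ with at most $k$ constraints. Each of them is $\mathrm W[1]$-hard with parameter $k$. Under ETH there is a $\delta'>0$ such that, for every sufficiently large $k$, neither can be solved in time $O(\tau^{\delta'k})$. In particular, under ETH neither has an algorithm with running time $f(k)\,n^{o(k)}\tau^{O(1)}$ for any function $f$.
\end{theorem}
\begin{proof}
Given an instance of \textsc{Table Sum}, let $U\subseteq\F[z]_n$ be the solution space of the equations in Proposition \ref{prop:reduction}. It contains a Hurwitz stable polynomial of degree $n$ if and only if the instance has a solution. By Remark \ref{rem:cayley}, this holds if and only if $T_0(U)$ contains a Schur stable polynomial of degree $n$. Gaussian elimination describes the monic polynomials of degree $n$ in $U$, or in $T_0(U)$, as an affine family with at most $3m$ constraints. If there are no such polynomials, we output a fixed negative instance. This proves $\mathrm W[1]$-hardness.

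The reduction takes time $O(\sigma^C)$ for an absolute constant $C$, so also $\tau=O(\sigma^C)$. Let $\delta':=\delta/(4C)$ and $m:=\lfloor k/3\rfloor$. For large $k$, an algorithm with running time $O(\tau^{\delta'k})$ would solve \textsc{Table Sum} with $m$ tables in time $O(\sigma^{\delta m})$. This contradicts Lemma \ref{lem:tablesum}. The last statement follows since $n\le\tau$.
\end{proof}

\section{Applications to feedback stabilization}\label{sec:appl}
Consider a controllable system $\dot x=Ax+Bu$, $y=Cx$, with rational data, $n$ states and one input. Suppose that $C$ has rank $n-k$, where $1\le k<n$. Static output feedback stabilization asks for a row vector $K$ such that all eigenvalues of $A+BKC$ have negative real part. In discrete time they are required to lie in the open unit disc.

\begin{corollary}\label{cor:sof}
For such systems, in continuous and in discrete time, the following hold.
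\begin{enumerate}
\item If there is a stabilizing $K$, then there is one for which $A+BKC$ has at most $3k-1$ distinct eigenvalues.
\item Stabilizability can be decided, and the optimal decay rate can be computed, with $n^{O(k)}\tau^{O(1)}$ bit operations, where $\tau$ is the input length.
\item Deciding stabilizability is $\mathrm W[1]$-hard with parameter $k$. Under ETH it cannot be done in time $f(k)\,n^{o(k)}\tau^{O(1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $B$ is a column, we have
\[\det(zI-A-BKC)=\det(zI-A)-KC\operatorname{adj}(zI-A)B.\]
By controllability, the entries of $\operatorname{adj}(zI-A)B$ form a basis of $\R[z]_{n-1}$. So the closed-loop polynomials form a real affine family with $k$ constraints. Statements $(1)$ and $(2)$ follow from Theorems \ref{thm:radius}, \ref{thm:abscissa} and \ref{thm:algo}.

Conversely, let $\cP$ be a real affine family with $k<n$ constraints. Let $A$ be the companion matrix of a rational member of $\cP$, and let $B$ be the last unit vector, so that $\operatorname{adj}(zI-A)B=(1,z,\dots,z^{n-1})^{\mathsf T}$. Let the rows of $C$ be the coefficient vectors of a basis of $\cP-\cP$. The closed-loop polynomials of this system are exactly the members of $\cP$. So $(3)$ follows from Theorem \ref{thm:hard}.
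\end{proof}

The upper bounds also apply to dynamic controllers. Let $N/D$ be a scalar plant, where $N$ and $D$ are coprime, $D$ is monic and $\deg N<\deg D=\nu$. A controller of order $\mu$ is a pair $(X,Y)$ of real polynomials with $X$ monic of degree $\mu$ and $\deg Y\le\mu$. Its closed-loop polynomial is $DX+NY$. Order $\nu-1$ allows arbitrary pole placement, and order $\nu-2$ corresponds to the case of one constraint solved in \cite{BGMO}.

\begin{corollary}
Let $1\le k\le\nu-1$. If the plant can be stabilized by a controller of order $\nu-1-k$, then this can be done with at most $3k-1$ distinct closed-loop poles. For rational data, the existence of such a controller can be decided, and the optimal decay rate can be computed, with $\nu^{O(k)}\tau^{O(1)}$ bit operations.
\end{corollary}
\begin{proof}
Let $\mu=\nu-1-k$. The affine map $(X,Y)\mapsto DX+NY$ is injective, because $N$ and $D$ are coprime and $\mu<\nu$. Its image has dimension $2\mu+1$ in the space of monic polynomials of degree $\nu+\mu$. It is therefore an affine family with $\nu-\mu-1=k$ constraints, and Theorems \ref{thm:radius}, \ref{thm:abscissa} and \ref{thm:algo} apply.
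\end{proof}

\section{Conclusion and open questions}\label{sec:concl}
We have determined how many distinct roots are needed to minimize the root radius under $k$ affine constraints. Assuming ETH, we have also determined the complexity of optimizing the radius and the abscissa, up to a constant factor in the exponent. Several questions remain. Our reduction gives no useful gap between the optimal radii of positive and negative instances, so it does not exclude a $(1+\varepsilon)$-approximation of $\rho^*$ in time $f(k,\varepsilon)\tau^{O(1)}$. The families that arise from dynamic controllers for scalar plants have a special structure, and we do not know whether Theorem \ref{thm:hard} holds for them. We also do not know the best constant in Theorem \ref{thm:abscissa}\,$(2)$. Finally, our perturbations rely on the boundary of the stability region being a circle or a line. It would be interesting to find analogous bounds for real polynomials with roots in a sector.

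\end{document}
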